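\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\al}{\alpha}
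\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}

\title[On the global dimension of the Demazure algebra]
{On the global dimension of the formal affine Demazure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the formal affine Demazure algebra of a semisimple group $G$ and a formal group law, without inverting the torsion primes of $G$.

We first determine when this algebra has finite global dimension. Over a field of characteristic $p$, for a formal group law of height $n$, this happens exactly when all toral elementary abelian $p$-subgroups of $G$ of rank at most $n-1$ have connected centralizers. We next bound the rank of the oriented cohomology of $G$ from below by the number of components of such centralizers. As a consequence we obtain a necessary and sufficient condition for the Borel isomorphism over an arbitrary coefficient ring. It is the same condition, with $n$ in place of $n-1$.
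\end{abstract}

\maketitle

\section{Introduction}

The torus-equivariant cohomology of a flag variety $G/B$ is governed by the nil-Hecke algebra of divided difference operators \cite{D73,KK86}. Its analogue for an oriented cohomology theory with formal group law $F$ over a ring $R$ is the formal affine Demazure algebra $\bfD$, or FADA for short \cite{HMSZ14,CZZ1}. When the torsion index of $G$ is invertible in $R$, the algebra $\bfD$ is a matrix algebra over the invariants of the Weyl group, and the cohomology of $G/B$ has the Borel presentation. This is due to Demazure \cite{D73} for the additive law, and to \cite{CPZ13,CZZ1} in general.

At torsion primes the situation is different, and it is here that $\bfD$-modules carry information on motives of twisted flag varieties \cite{NPSZ18}. The Pittie--Steinberg theorem \cite{S75b} shows that $\bfD$ can still be a matrix algebra. On the other hand, for $\mathrm{PGL}_2$ and the additive law in characteristic two, $\bfD$ is a commutative ring with nilpotents. This raises two questions. For which $G$ and $F$ does $\bfD$ have finite global dimension? For which $G$ and $F$ is it a matrix algebra? We answer both for all semisimple groups and all formal group laws.

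Let $G$ be a complex semisimple group of rank $r$ with maximal torus $T$. For a prime $p$ and $0\le m\le\infty$, we say that $G$ satisfies $C_p(m)$ if every elementary abelian $p$-subgroup of $T$ of rank at most $m$ has connected centralizer in $G$. Our main result is the following.

\begin{thm}[cf. Theorem~\ref{thm:main1}]\label{intro1}
Let $F$ be a formal group law of height $n\le\infty$ over a field of characteristic $p>0$. Then $\bfD$ has finite global dimension if and only if $G$ satisfies $C_p(n-1)$. Explicitly, this happens exactly in the following cases:
\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] $n=2$ and $p$ does not divide $|\pi_1(G)|$;
\item[(c)] $p$ is not a torsion prime of $G$.
\end{itemize}
In these cases the global dimension equals $r$.
\end{thm}

Thus the FADA of $E_8$ in characteristic $2$, $3$ or $5$ has finite global dimension in heights one and two, and in no other height. We prove the theorem over an arbitrary regular coefficient ring. Along the way we compute the radical of the ideal of the Lazard ring which plays the role of the torsion index in algebraic cobordism (Corollary~\ref{cor:radical}).

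Our second result concerns the quotient $h(G)$ of the cohomology of $G/B$ by the characteristic classes of line bundles. It is the algebraic model for the oriented cohomology of the group $G$ itself, see \cite{PS21,LXZ23}.

\begin{thm}[cf. Theorem~\ref{thm:main2}]\label{intro2}
Let $F$ be as in Theorem~\ref{intro1}. Let $A\subset T$ be a finite $p$-subgroup generated by at most $n$ elements, which is elementary abelian if $n=\infty$. Then $\dim h(G)\ge|\pi_0(Z_G(A))|$.
\end{thm}

For the groups $\mathrm{SO}_{2l+1}$ the bound is attained in every finite height. We do not know whether it is attained for all $G$. From this bound we deduce our last result.

\begin{thm}[cf. Theorem~\ref{thm:main3}]\label{intro3}
Let $F$ be a formal group law over any commutative ring $R$. The Borel isomorphism holds if and only if $G$ satisfies $C_p(n)$ whenever $R$ has a maximal ideal of residue characteristic $p>0$ at which $F$ has height $n$. In this case $\bfD$ is a matrix algebra of size $|W|$, where $W$ is the Weyl group.
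\end{thm}

The closest earlier work is on Morava $K$-theories. Sechin and Semenov \cite{SS21} related the splitting of Morava motives of twisted flag varieties in heights one and two to the Tits algebras and the Rost invariant. Applied to generic torsors, their results are the motivic counterpart of Theorem~\ref{intro3}, so what we add there is a direct proof which works over any ring. For special orthogonal and spinor groups $h(G)$ was computed in \cite{GLPS24}. As far as we know, Theorems~\ref{intro1} and~\ref{intro2} are new.

To obtain obstructions we deform $F$ and specialize $\bfD$ at torsion points of the deformation. The idea of describing such points by abelian subgroups comes from Hopkins, Kuhn and Ravenel \cite{HKR00}, and abelian subgroups were used to bound splitting degrees of torsors by Reichstein and Youssin \cite{RY01}. For case (b) of Theorem~\ref{intro1} we apply Looijenga's theorem \cite{L76}, in the characteristic-free form due to Davis \cite{Da19}, to a supersingular elliptic curve.

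\medskip

Here is the plan. Section~\ref{sec:fada} recalls the FADA and defines its torsion ideal. In Section~\ref{sec:points} we study its fibres at points attached to subgroups of $T$. Theorem~\ref{intro1} is proven in Section~\ref{sec:gldim} and illustrated in Section~\ref{sec:A1} for type $A_1$. Section~\ref{sec:dual} deals with the dual of the FADA and contains the proofs of Theorems~\ref{intro2} and~\ref{intro3}. The appendix supplies the torsion points.

\section{The formal affine Demazure algebra}\label{sec:fada}

In this section we fix notation, following \cite{CPZ13,CZZ1,CZZ2}.

Let $\La$ be the character lattice of $T$. It lies between the root lattice and the weight lattice $P$, and $[P:\La]=|\pi_1(G)|$. Let $\Phi$ be the set of roots, with positive roots $\Phi^+$, simple roots $\al_i$ and simple reflections $s_i$. For $w\in W$ put $\Inv(w)=\Phi^+\cap w(\Phi^-)$.

Let $F$ be a one-dimensional commutative formal group law over a nonzero commutative ring $R$. The formal group algebra $S=R[[\La]]_F$ is topologically generated by elements $x_\la$, $\la\in\La$, subject to $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$. It is a power series ring in $r$ variables on which $W$ acts. Let $\ep\colon S\to R$ be the augmentation and $\fn$ its kernel, so that $\fn/\fn^2=R\otimes\La$. Note that $x_\la-x_\mu$ is a unit multiple of $x_{\la-\mu}$.

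Suppose first that $R$ is a domain of characteristic zero. Put $\cQ=S[1/x_\al\mid\al\in\Phi]$. Let $\cQ_W$ be the twisted group algebra, with left $\cQ$-basis $\eta_w$ and with $\eta_wq=w(q)\eta_w$. Set
\[
X_\al=\tfrac1{x_\al}(1-\eta_{s_\al}),\qquad
\bfx=\prod_{\al\in\Phi^+}x_{-\al},\qquad
Y=\sum_{w\in W}\eta_w\tfrac1{\bfx}.
\]
The FADA $\bfD$ is the subring of $\cQ_W$ generated by $S$ and the $X_i=X_{\al_i}$. It contains all $\eta_w$, hence all $X_\al$. It acts on $S$, and $X_i$ acts by the Demazure operator $\Delta_i(q)=(q-s_i(q))/x_{\al_i}$. We write $d(q)$ for this action.

For each $w$ choose a reduced word $I_w$, and let $X_{I_w}$ be the corresponding product of the $X_i$. Then
\begin{equation}\label{eq:lead}
X_{I_w}\in(-1)^{\ell(w)}\prod_{\be\in\Inv(w)}x_\be^{-1}\cdot\eta_w+\sum_{\ell(v)<\ell(w)}\cQ\,\eta_v .
\end{equation}
The $X_{I_w}$ form a basis of $\bfD$ as a left and as a right $S$-module \cite[Proposition~7.7]{CZZ1}, and $Y\in\bfD$ \cite[Lemma~10.12]{CZZ2}. It is enough to know these two facts over the Lazard ring $\bbL$.

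For arbitrary $R$, choose a surjection $\tilde R\to R$ from a domain of characteristic zero together with a lift of $F$. A polynomial ring over $\bbL$ will do. Let $\tilde S$ and $\tilde\bfD$ be the corresponding algebras. The kernel $J$ of $\tilde S\to S$ is stable under the $\Delta_i$, so $J\tilde\bfD$ is a two-sided ideal. We set $\bfD=\tilde\bfD/J\tilde\bfD$. This algebra again has the basis $X_{I_w}$, and its multiplication is given by universal formulas. So it does not depend on the lift, and for a ring map $R\to R'$ we have $\bfD_{R'}=S_{R'}\otimes_S\bfD$.

Put $Z=\{q\in S\mid\Delta_i(q)=0\text{ for all }i\}$. It is a central subring of $\bfD$, and it equals $S^W$ when the $x_\al$ are not zero-divisors. From $X_iY=YX_i=0$ we get
\begin{equation}\label{eq:Y}
Y(S)\subset Z,\qquad dY=d(1)Y\quad(d\in\bfD),\qquad Y\bfD=YS.
\end{equation}

\begin{definition}
Set $h(G/B)=\Hom_S(\bfD,R)$, where $S$ acts on $\bfD$ from the left and on $R$ through $\ep$. The \emph{characteristic map} and the \emph{torsion ideal} are
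\[
\fc\colon S\to h(G/B),\quad\fc(q)(d)=\ep(d(q)),\qquad\qquad\ft_F=\ep(Y(S))\subset R.
\]
\end{definition}

The operator $X_{I_w}$ maps $\fn^m$ to $\fn^{m-\ell(w)}$, and on the associated graded ring it induces the classical divided difference $\partial_w$. In particular, $\fc$ kills a power of $\fn$. So the image of $\fc$ and the ideal $\ft_F$ are compatible with base change. Hence, by Nakayama's lemma, both the surjectivity of $\fc$ and the equality $\ft_F=R$ can be checked over the algebraic closures of the fields $R/\fm$, with $\fm$ maximal. Both properties depend only on the isomorphism class of $F$, since a change of coordinate multiplies each $x_\al$ by a unit.

For the additive law over $\bbZ$, the ideal $\ft_F$ is generated by the torsion index. Its prime divisors are the torsion primes of $G$ \cite{D73}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] We have $\ft_F=R$ if and only if $Y(q)=1$ for some $q\in S$.
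\item[(ii)] If $\fc$ is surjective, then $\ft_F=R$.
\item[(iii)] If $R$ is a field whose characteristic is not a torsion prime, then $\fc$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $z=Y(q)$ satisfies $\ep(z)=1$, then $z$ is a unit of $Z$, and $Y(z^{-1}q)=1$.

(ii) By \eqref{eq:lead}, the basis element attached to the longest element of $W$ occurs in $Y$ with coefficient $\pm1$. So some element of $h(G/B)$ takes the value $1$ on $Y$.

(iii) This is in \cite{CPZ13}, and we recall the argument. By Demazure's theorem \cite{D73} there are homogeneous polynomials $\bar q_w$ of degree $\ell(w)$ with $\partial_v(\bar q_w)=\delta_{v,w}$ for $\ell(v)=\ell(w)$. Lift them to $q_w\in\fn^{\ell(w)}$. Then the matrix $(\ep X_{I_v}(q_w))$ is unitriangular.
\end{proof}

\section{Centralizers and fibres of the FADA}\label{sec:points}

Let $A\subset T$ be a finite $p$-subgroup. Let $\La_A\subset\La$ be the group of characters which are trivial on $A$, and put $\Phi_A=\Phi\cap\La_A$. Let $W_A\subset W$ be the pointwise stabilizer of $A$, and let $W_A^\circ$ be its normal subgroup generated by the reflections in the roots of $\Phi_A$. We use the following classical facts.

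\begin{prop}\label{prop:steinberg}
\begin{itemize}
\item[(i)] We have $\pi_0(Z_G(A))\cong W_A/W_A^\circ$, and this is a $p$-group.
\item[(ii)] The condition $C_p(0)$ always holds, and $C_p(1)$ holds if and only if $p\nmid|\pi_1(G)|$. For $m\ge2$, $C_p(m)$ holds if and only if $p$ is not a torsion prime.
\end{itemize}
\end{prop}

See \cite[Lemma~2.14]{S75a} and \cite[Proposition~A.4]{JMO92} for (i), and \cite[Theorems~2.27 and~2.28]{S75a} for (ii).

\begin{definition}
A \emph{point of type $A$} is a ring homomorphism $\xi\colon S\to K$ to a field such that $\xi\circ w=\xi$ for all $w\in W_A$, and such that $\xi(x_\al)=0$ exactly for the roots $\al\in\Phi_A$.
\end{definition}

For a left $\bfD$-module $M$ put $M(\xi)=K\otimes_SM$. The group $W_A$ acts on this vector space by $w(c\otimes m)=c\otimes\eta_wm$.

\begin{lemma}\label{lem:blocks}
Let $\xi$ be a point of type $A$. There is a decomposition
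\[
\bfD(\xi)=\bigoplus_{C\in W_A^\circ\backslash W}\bfD(\xi)_C
\]
such that $w\in W_A$ maps $\bfD(\xi)_C$ onto $\bfD(\xi)_{wC}$. If $v$ is the shortest element of $C$, then $1\otimes\eta_v$ is a nonzero vector of $\bfD(\xi)_C$.
\end{lemma}

\begin{proof}
Replacing $R$ by $\tilde R$, we may assume that $\bfD\subset\cQ_W$. Put $S'=S[1/x_\al\mid\al\in\Phi\setminus\Phi_A]$, and let $\bfD'\subset\cQ_W$ be the left $S'$-span of $\bfD$.

Write $w\in W$ as $uv$, where $u\in W_A^\circ$ and $v$ is the shortest element of $W_A^\circ w$. Then $v^{-1}(\Phi_A\cap\Phi^+)\subset\Phi^+$. Take a reduced word $u=s_{\be_1}\cdots s_{\be_m}$ in the simple reflections of $\Phi_A$, and set
\[
X'_w=X_{\be_1}\cdots X_{\be_m}\eta_v\in\bfD .
\]
This element is a combination of the $\eta_{u'v}$ with $u'\le u$ in the Bruhat order of $W_A^\circ$. For $\be\in\Phi_A$ and $y\in W_A^\circ$, the roots $y^{-1}(\be)$ and $(yv)^{-1}(\be)$ have the same sign. It follows that $\ell(u'v)<\ell(w)$ for $u'<u$, and that $\eta_w$ occurs in $X'_w$ with coefficient $\pm\prod_{\be\in\Inv(w)\cap\Phi_A}x_\be^{-1}$. Comparing with \eqref{eq:lead} we obtain
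\[
X'_w\in\pm\prod_{\be\in\Inv(w)\setminus\Phi_A}x_\be\cdot X_{I_w}+\sum_{\ell(y)<\ell(w)}S\,X_{I_y}.
\]
So the $X'_w$ form an $S'$-basis of $\bfD'$.

Each $X'_w$ is supported on a single coset. Therefore $\bfD'=\bigoplus_C\bfD'_C$, where $\bfD'_C$ consists of the elements supported on $C$, and $\eta_v=X'_v$ is part of a basis of $\bfD'_C$. An element $w\in W_A$ preserves $\Phi_A$, hence $S'$, and so $\eta_w\bfD'_C=\bfD'_{wC}$. Finally, $\xi$ extends to $S'$, and we tensor with $K$.
\end{proof}

\begin{corollary}\label{cor:divisible}
Suppose that $Z_G(A)$ is disconnected, and that $\xi\colon S\to K$ is a point of type $A$ with $\operatorname{char}K=p$. Then $p$ divides $\dim_KM(\xi)$ for every finitely generated projective $\bfD$-module $M$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:steinberg}(i) there is $w\in W_A\setminus W_A^\circ$ of $p$-power order. The stabilizer in $\langle w\rangle$ of any coset $C$ is $\langle w\rangle\cap W_A^\circ$, which lies in $\langle w^p\rangle$. By Lemma~\ref{lem:blocks}, the $K\langle w\rangle$-module $\bfD(\xi)$ is then induced from $\langle w^p\rangle$. Put $t=w-1$, so that $t^p=w^p-1$. The module induced from $K[t^p]/(t^{pj})$ is $K[t]/(t^{pj})$. Hence all Jordan blocks of $t$ on $\bfD(\xi)$ have size divisible by $p$. The same holds for $M(\xi)$, which is a direct summand of a sum of copies of $\bfD(\xi)$.
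\end{proof}

In general, points of type $A$ exist only after a deformation of $F$.

\begin{lemma}\label{lem:exist}
Let $F$ have height $n$ over an algebraically closed field $k$ of characteristic $p$. Assume one of the following:
\begin{itemize}
\item[(a)] $n<\infty$ and $A$ is generated by at most $n$ elements;
\item[(b)] $A$ is elementary abelian of rank at most $n-1$.
\end{itemize}
Then there are a complete discrete valuation ring $V$ with residue field $k$, a lift $F_V$ of $F$, and a point of type $A$ of $S_V=V[[\La]]_{F_V}$ with values in the fraction field of $V$. In case {\rm(b)} one can take $V$ of characteristic $p$.
\end{lemma}

\begin{proof}
The character group $\La/\La_A$ of $A$ is isomorphic to $A$. By Lemma~\ref{lem:torsion} it embeds in the group $F_V(\fm_V)$ for a suitable $V$. We get a homomorphism $\phi\colon\La\to F_V(\fm_V)$ with kernel $\La_A$. Let $\xi$ be the continuous $V$-algebra map with $\xi(x_\la)=\phi(\la)$. It is of type $A$, because $w(\la)-\la\in\La_A$ for $w\in W_A$.
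\end{proof}

\section{The global dimension}\label{sec:gldim}

Recall that $\bfD$ is a \emph{separable extension} of $S$ if there is $e\in\bfD\otimes_S\bfD$ which commutes with $\bfD$ and is sent to $1$ by the multiplication map. In this case every $\bfD$-module $M$ is a direct summand of $\bfD\otimes_SM$.

\begin{theorem}\label{thm:main1}
Let $F$ be a formal group law over a commutative ring $R$. The following are equivalent.
\begin{itemize}
\item[(i)] $\ft_F=R$.
\item[(ii)] $\bfD$ is a separable extension of $S$.
\item[(iii)] $S$ is a projective $\bfD$-module.
\item[(iv)] $S$ has a finite resolution by finitely generated projective $\bfD$-modules.
\item[(v)] If $\fm\subset R$ is a maximal ideal of residue characteristic $p>0$ at which $F$ has height $n$, then $G$ satisfies $C_p(n-1)$.
\end{itemize}
Suppose in addition that $R$ is regular noetherian of finite Krull dimension. Then the global dimension of $\bfD$ is $\dim R+r$ if these conditions hold, and is infinite otherwise.
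\end{theorem}

We prepare the proof by three statements. The first one gives the separability.

\begin{lemma}\label{lem:sep}
If $\ft_F=R$, then $\bfD$ is a separable extension of $S$.
\end{lemma}

\begin{proof}
We work over $\tilde R$ first. The free $\tilde S$-module $\tilde\bfD\otimes_{\tilde S}\tilde\bfD$ embeds in $\cQ_W\otimes_\cQ\cQ_W$. Consider the left $\cQ$-linear map
\[
\tau\colon\cQ_W\to\cQ_W\otimes_\cQ\cQ_W,\qquad\tau(\eta_w)=\eta_w\otimes\eta_{w^{-1}}.
\]
Every $\tau(d)$ commutes with $\cQ$, and $\tau(\eta_vd)=\eta_v\tau(d)\eta_{v^{-1}}$. Hence
\[
\tau(X_id)=X_i\,\tau(d)\,\eta_{s_i}+\tau(d)\,X_i .
\]
By induction, $\tau(\tilde\bfD)\subset\tilde\bfD\otimes_{\tilde S}\tilde\bfD$.

By Lemma~\ref{lem:basic}(i) there is $q\in S$ with $Y(q)=1$. Lift it to $\tilde q\in\tilde S$ and put
\[
\tilde e=\tau(Y\tilde q)=\sum_{w\in W}w\big(\tfrac{\tilde q}{\bfx}\big)\,\eta_w\otimes\eta_{w^{-1}}.
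\]
This element commutes with $\cQ$ and with all $\eta_v$, and multiplication sends it to $Y(\tilde q)$. Its image in $\bfD\otimes_S\bfD$ is the required element.
\end{proof}

The second one is the obstruction.

\begin{prop}\label{prop:necessary}
Let $F$ have height $n$ over an algebraically closed field $k$ of characteristic $p$. If the $\bfD$-module $S$ has finite projective dimension, then $G$ satisfies $C_p(n-1)$.
\end{prop}

\begin{proof}
Suppose that $A\subset T$ is elementary abelian of rank at most $n-1$ and that $Z_G(A)$ is disconnected. Take $V$ of characteristic $p$ and a point $\xi$ as in Lemma~\ref{lem:exist}(b). Let $\pi$ be a uniformizer of $V$. The ring $\bfD_V$ is noetherian and $\pi$-adically complete, and $\bfD_V/\pi\bfD_V=\bfD$. Choose an exact sequence
\[
0\to M_m\to M_{m-1}\to\dots\to M_0\to S_V\to0
\]
with $M_0,\dots,M_{m-1}$ finitely generated and free over $\bfD_V$, where $m$ exceeds the projective dimension of $S$.

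The sequence splits over $S_V$. So $M_m$ is free over the local ring $S_V$, and the sequence stays exact modulo $\pi$. Hence $M_m/\pi M_m$ is a projective $\bfD$-module. Lifting idempotents, we find a finitely generated projective $\bfD_V$-module $M$ and a map $M\to M_m$ which is bijective modulo $\pi$. Both modules are free over $S_V$, so the map is bijective and $M_m$ is projective.

Taking fibres at $\xi$ now gives $\sum_j(-1)^j\dim M_j(\xi)=1$. This contradicts Corollary~\ref{cor:divisible}.
\end{proof}

The third one treats height two. It rests on the following theorem, proven over $\mathbb C$ by Looijenga \cite{L76} and over any regular base by Davis \cite{Da19}. This is the only place where we use it.

\begin{theorem}[Looijenga, Davis]\label{thm:looijenga}
Let $\Phi$ be irreducible, let $E$ be an elliptic curve over an algebraically closed field $k$, and put $\mathcal E=\Hom(P,E)$. There is an ample $W$-linearized line bundle $\mathcal L$ on $\mathcal E$ such that the ring of $W$-invariants of $\mathcal A=\bigoplus_{m\ge0}H^0(\mathcal E,\mathcal L^{m})$ is a polynomial ring.
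\end{theorem}

\begin{prop}\label{prop:two}
Let $F$ have height two over an algebraically closed field $k$ of characteristic $p$, and suppose that $p\nmid|\pi_1(G)|$. Then $\ft_F=k$.
\end{prop}

\begin{proof}
The map $k[[\La]]_F\to k[[P]]_F$ is bijective on cotangent spaces, hence bijective. Since the height is finite, $x_\la\ne0$ for $\la\ne0$. So $W$ acts faithfully on the domain $S$, and $Y(q)=\Tr(q/\bfx)$, where $\Tr=\sum_ww$ is the trace on the fraction field. We may therefore assume that $\La=P$. As $Y$ is the product of the corresponding elements for the components of $\Phi$, we may also assume that $\Phi$ is irreducible.

\smallskip
\emph{Step 1: $S^W$ is a direct summand of $S$.} Over $k$, a formal group law is determined up to isomorphism by its height. So we may take $F$ to be the formal group of a supersingular elliptic curve $E$. Then $S$ is the completed local ring of $\mathcal E$ at the origin.

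The ring $\mathcal A$ is a finite extension of the polynomial ring $\mathcal A^W$. By Hochster's theorem \cite{H73}, a regular ring containing a field is a direct summand of each of its finite extensions. So there is an $\mathcal A^W$-linear retraction $\mathcal A\to\mathcal A^W$. Passing to its component of degree zero, we may assume that it is graded.

Choose a homogeneous $f\in\mathcal A^W$ of positive degree which does not vanish at the origin. Then $U=\{f\ne0\}$ is a $W$-stable affine neighbourhood of the origin, and we obtain a retraction $k[U]\to k[U]^W$. The origin is fixed by $W$, so completion gives an $S^W$-linear retraction $\phi\colon S\to S^W$.

\smallskip
\emph{Step 2: the different of $S$ over $S^W$ is generated by $\bfx$.} Let $\fp\subset S$ be a prime of height one, and consider the subgroup $P_\fp=\{\la\in P\mid x_\la\in\fp\}$. It has rank at most one. Indeed, otherwise it contains $d_1e_1$ and $d_2e_2$, where $e_1,e_2$ are part of a basis of $P$ and $d_1d_2\neq0$. Then $\fp$ contains two nonzero power series in the different variables $x_{e_1}$ and $x_{e_2}$, and has height at least two.

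An element $w$ lies in the inertia group of $\fp$ if and only if $(w-1)P\subset P_\fp$. Such an element is trivial or a reflection. Moreover, $(s_\al-1)P=\bbZ\al$, because $P$ is the weight lattice. So there are two cases.

If $\fp$ contains no $x_\al$, then the inertia group is trivial. In this case $S$ is \'etale over $S^W$ at $\fp$, and $\bfx\notin\fp$.

Otherwise $\fp$ contains $x_\al$ for exactly one positive root $\al$, and the inertia group is $\{1,s_\al\}$. Then $S_\fp$ has a basis $1,t$ over its ring of $s_\al$-invariants, which is \'etale over $S^W$. So the different at $\fp$ is generated by $t-s_\al(t)$. This element generates the same ideal of $S_\fp$ as all the differences $q-s_\al(q)$. That ideal is generated by $x_\al$, because some $\la\in P$ satisfies $\la-s_\al(\la)=\al$. Finally, $x_\al$ and $\bfx$ differ by a unit of $S_\fp$.

\smallskip
\emph{Step 3.} By Galois theory, $\phi(q)=\Tr(cq)$ for some $c$ in the fraction field of $S$. By Step~2, $c\bfx$ lies in $S_\fp$ for all primes of height one, hence in $S$. Now $Y(c\bfx)=\Tr(c)=\phi(1)=1$.
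\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Lemma~\ref{lem:sep} gives (i)$\Rightarrow$(ii). If (ii) holds, then $S$ is a direct summand of $\bfD\otimes_SS=\bfD$. This gives (iii), and (iv) follows.

Assume (iv), and let $k$ be an algebraic closure of $R/\fm$. The resolution splits over $S$. So it stays exact under the functor $\bfD_k\otimes_\bfD(\text{-})=S_k\otimes_S(\text{-})$, and Proposition~\ref{prop:necessary} gives (v).

Assume (v). To prove (i) we may assume that $R$ is an algebraically closed field. If its characteristic is not a torsion prime, apply Lemma~\ref{lem:basic}. Otherwise, by Proposition~\ref{prop:steinberg}(ii), either $n=1$, or $n=2$ and $p\nmid|\pi_1(G)|$. The second case is Proposition~\ref{prop:two}. In the first case we may take $F(x,y)=x+y-xy$ and write $x_\la=1-e^{-\la}$. Then
\[
Y(1)=\sum_{w\in W}\ \prod_{\al\in\Phi^+}\frac1{1-e^{w(\al)}}=1
\]
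by the Weyl denominator formula.

Finally, let $R$ be regular noetherian of finite Krull dimension. Then $\bfD$ is noetherian, so finiteness of its global dimension implies (iv). Conversely, assume (ii). Since $\bfD$ is free over $S$ on the right, the projective dimension of $\bfD\otimes_SM$, and hence of $M$, is at most the global dimension $\dim R+r$ of $S$. For the opposite bound, take a maximal ideal $\mathfrak M\subset S$ of height $\dim R+r$. It contains $\fn$, so it is $W$-stable, and $\bfD\otimes_SS/\mathfrak M$ is a nonzero $S$-module of finite length supported at $\mathfrak M$. Its projective dimension over $S$ is $\dim R+r$. Since $\bfD$ is free over $S$ on the left, its projective dimension over $\bfD$ is at least as large.
\end{proof}

For a prime $p$, let $v_j\in\bbL$ be the coefficient of $x^{p^j}$ in the $p$-series of the universal formal group law. The ideals $(p,v_1,\dots,v_m)$ are prime, and they define the loci of height greater than $m$. Applying the theorem to all residue fields of $\bbL$, we obtain

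\begin{corollary}\label{cor:radical}
For the universal formal group law we have
\[
\sqrt{\ft_F}=\bigcap_{p}\,(p,v_1)\ \cap\ \bigcap_{p'}\,(p',v_1,v_2),
\]
where $p$ runs over the prime divisors of $|\pi_1(G)|$, and $p'$ runs over the remaining torsion primes of $G$.
\end{corollary}

\section{The $A_1$ case}\label{sec:A1}

In rank one the torsion ideal and the characteristic map can be computed by hand. Let $\al$ be the positive root, and write $F(x,y)=x+y+axy+\cdots$.

\begin{example}
Let $G=\mathrm{SL}_2$, with fundamental weight $\omega$. Then $\Delta_1(x_\omega)$ is a unit. So $\fc$ is surjective and $\ft_F=R$ for every $F$.
\end{example}

\begin{example}
Let $G=\mathrm{PGL}_2$. Then $S=R[[x]]$ with $x=x_\al$, and $x_{-\al}=-x+ax^2+\cdots$. We find
\[
\ep\Delta_1(x)=2,\qquad\ep Y(1)=-a,\qquad\ep Y(x)=-2,
\]
and both $\ep\Delta_1$ and $\ep Y$ vanish on $\fn^2$. So $\ft_F=(2,a)$, while $\fc$ is surjective only if $2$ is invertible.

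Let $R=k$ be a field of characteristic two. In height one we have $a\ne0$, so $\bfD$ is hereditary although the Borel isomorphism fails. In all larger heights $a=0$, and the global dimension is infinite. For the additive law, $\bfD=k[[x]][X]/(X^2)$.
\end{example}

\section{The dual of the FADA and the Borel isomorphism}\label{sec:dual}

Let $\bfD^*=\Hom_S(\bfD,S)$ be the dual of the left $S$-module $\bfD$. Right multiplication on $\bfD$ gives a second action of $S$ on $\bfD^*$, and an action of $S$ on $h(G/B)$. For the latter, $\fc(q)=q\cdot\fc(1)$. We put
\[
h(G)=h(G/B)/\fn\,h(G/B).
\]

As in \cite{LXZ23,XZZ23}, we consider the $0$-th Hochschild homology $\HH_0(\bfD^*)$, the largest quotient of $\bfD^*$ on which the two actions of $S$ agree. It is a finitely generated $S$-module. For any homomorphism $\xi\colon S\to K$ to a field,
\begin{equation}\label{eq:HH}
\big(K\otimes_S\HH_0(\bfD^*)\big)^*=\{m\in K\otimes_S\bfD\mid mq=\xi(q)m\text{ for all }q\in S\}.
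\end{equation}

\begin{theorem}\label{thm:main2}
Let $F$ have height $n$ over a field $k$ of characteristic $p$. Let $A\subset T$ be a finite $p$-subgroup generated by at most $n$ elements, which is elementary abelian if $n=\infty$. Then
\[
\dim_kh(G)\ge|\pi_0(Z_G(A))|.
\]
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. Take $V$ and $\xi$ as in Lemma~\ref{lem:exist}. The ring $S_V$ is local, and the fibre of $\HH_0(\bfD_V^*)$ at its closed point is $h(G)$. By Nakayama's lemma, $\dim_kh(G)$ is at least the dimension of the fibre at $\xi$.

Let $v$ run over the shortest representatives of the cosets of $W_A^\circ$ in $W_A$. Since $\eta_vq=v(q)\eta_v$ and $\xi\circ v=\xi$, the vectors $1\otimes\eta_v$ lie in the space \eqref{eq:HH}. They are linearly independent by Lemma~\ref{lem:blocks}. Their number is $|\pi_0(Z_G(A))|$ by Proposition~\ref{prop:steinberg}(i).
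\end{proof}

\begin{example}
Let $G=\mathrm{SO}_{2l+1}$, $p=2$ and $n<\infty$. Put $m=\min(l,2^n-1)$. Map $(\bbZ/2)^n$ to $T=(\mathrm{SO}_2)^l$ by $l$ characters among which there are $m$ distinct nontrivial ones, and let $A$ be the image. The standard representation has $m+1$ isotypic components for $A$. So $Z_G(A)$ is the determinant one subgroup of a product of $m+1$ orthogonal groups, and it has $2^m$ components. Hence $\dim h(G)\ge2^m$. By \cite{GLPS24}, this is exactly the rank of the $n$-th Morava $K$-theory of $G$.
\end{example}

We turn to the Borel map
\[
\rho\colon S\otimes_ZS\to\bfD^*,\qquad\rho(a\otimes b)(d)=a\,d(b).
\]
Condition (ii) below was derived from the Borel isomorphism in \cite[\S4]{XZZ23} for $\mathbb Q\subset R$. We use the resulting expression for $1$ in the same way as it is used there.

\begin{theorem}\label{thm:main3}
Let $F$ be a formal group law over a commutative ring $R$. The following are equivalent.
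\begin{itemize}
\item[(i)] The characteristic map $\fc$ is surjective.
\item[(ii)] $SYS=\bfD$.
\item[(iii)] $S$ is finitely generated and projective over $Z$, and $\bfD\to\End_Z(S)$ is bijective.
\item[(iv)] The Borel map $\rho$ is bijective.
\item[(v)] If $\fm\subset R$ is a maximal ideal of residue characteristic $p>0$ at which $F$ has height $n$, then $G$ satisfies $C_p(n)$.
\end{itemize}
In this case $S$ is free of rank $|W|$ over $Z$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Choose $q_w\in S$, $w\in W$, whose images form a basis of $h(G/B)$. The matrix $(X_{I_v}(q_w))$ is invertible modulo $\fn$, hence invertible. So for $q\in S$ there are unique $z_w\in S$ such that
\begin{equation}\label{eq:expand}
d(q)=\sum_wz_w\,d(q_w)\qquad\text{for all }d\in\bfD .
\end{equation}
Apply $\Delta_i$, use the rule $\Delta_i(zf)=\Delta_i(z)s_i(f)+z\Delta_i(f)$, and subtract \eqref{eq:expand} for $X_id$. We get $\sum_w\Delta_i(z_w)\,(\eta_{s_i}d)(q_w)=0$ for all $d$. Since $\eta_{s_i}$ is invertible, uniqueness gives $z_w\in Z$.

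Taking $d=1$, we see that the $q_w$ span $S$ over $Z$. They are independent, since $\bfD$ acts $Z$-linearly and the matrix above is invertible. For the same reason $\bfD\to\End_Z(S)$ is bijective.

By \eqref{eq:Y}, $SYS$ is a two-sided ideal of this matrix algebra. So it equals $J\bfD$ for an ideal $J\subset Z$. By Lemma~\ref{lem:basic} we have $1\in Y(S)\subset JS$, and therefore $J=Z$.

(ii)$\Rightarrow$(iii). Write $1=\sum_ja_jYb_j$ with $a_j,b_j\in S$. Then $q=\sum_ja_jY(b_jq)$ for all $q\in S$, so $S$ is finitely generated and projective over $Z$. By \eqref{eq:Y} we have $d=\sum_jd(a_j)Yb_j$ for $d\in\bfD$. Hence $\phi\mapsto\sum_j\phi(a_j)Yb_j$ is inverse to $\bfD\to\End_Z(S)$.

(iii)$\Rightarrow$(iv). Take left $S$-linear duals.

(iv)$\Rightarrow$(i). Reduce modulo $\fn$.

(i)$\Rightarrow$(v). Over $R/\fm$ the $S$-module $h(G/B)$ is cyclic, so $\dim h(G)\le1$. Now apply Theorem~\ref{thm:main2}.

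(v)$\Rightarrow$(i). We may assume that $R$ is an algebraically closed field. By Lemma~\ref{lem:basic}(iii) and Proposition~\ref{prop:steinberg}(ii), only the case $n=1$, $p\nmid|\pi_1(G)|$ remains. As in the proof of Proposition~\ref{prop:two} we may take $\La=P$, and we may take $F$ multiplicative. Steinberg \cite{S75b} constructed elements $e_w\in\bbZ[P]$ such that $\det(v(e_w))$ is a unit multiple of $\prod_{\al\in\Phi^+}(1-e^{-\al})^{|W|/2}$. Each positive root lies in $\Inv(v)$ for exactly $|W|/2$ elements $v$. So, by \eqref{eq:lead}, $\det(X_{I_v}(e_w))$ is a unit, and $\fc$ is surjective.
\end{proof}

\begin{remark}
For $m\ge2$ the condition $C_p(m)$ does not depend on $m$. So, over a field, $\bfD$ has finite global dimension without being a matrix algebra over $Z$ in exactly two situations. Either $n=1$ and $p$ divides $|\pi_1(G)|$, or $n=2$ and $p$ is a torsion prime which does not divide $|\pi_1(G)|$.
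\end{remark}

\appendix
\section{}

We record the facts on torsion points which were used in Lemma~\ref{lem:exist}. They are standard, see \cite{Ha78}. For a formal group law $F_V$ over a complete discrete valuation ring $V$, we write $F_V(\fm_V)$ for the maximal ideal with the group structure given by $F_V$.

\begin{lemma}\label{lem:torsion}
Let $F$ have height $n$ over an algebraically closed field $k$ of characteristic $p$. In each of the following cases there are a complete discrete valuation ring $V$ with residue field $k$ and a lift $F_V$ of $F$ with the stated property.
\begin{itemize}
\item[(a)] If $n<\infty$ and $j\ge1$, then $F_V(\fm_V)$ contains $(\bbZ/p^j)^n$.
\item[(b)] If $m$ is finite and $m\le n-1$, then $V$ has characteristic $p$ and $F_V(\fm_V)$ contains $(\bbZ/p)^m$.
\end{itemize}
\end{lemma}

\begin{proof}
A homomorphism $g$ of formal group laws satisfies $g'(x)=g'(0)u(x)$ for a unit $u$. So over a domain its zeros are simple if $g'(0)\ne0$.

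(a) The Lazard ring is a polynomial ring, so $F$ lifts to the Witt vectors of $k$. The series $[p^i](x)$ has Weierstrass degree $p^{in}$ and simple zeros. After a finite extension, the $p^i$-torsion of $F_V(\fm_V)$ has order $p^{in}$ for all $i\le j$. Hence the $p^j$-torsion is $(\bbZ/p^j)^n$.

(b) For $n=1$ there is nothing to prove. For $n=\infty$ take the constant lift to $k[[u]]$. Its group of points is infinite and is killed by $p$.

Let $2\le n<\infty$. The element $v_1$ is a polynomial generator of $\bbL/p$. So $F$ has a lift to $k[[u]]$ with $[p](x)=ux^p+\cdots$. Write $[p](x)=g(x^p)$. Then $g$ is a homomorphism of formal group laws of Weierstrass degree $p^{n-1}$, with $g'(0)=u$. So, after a finite extension, $[p](x)$ has exactly $p^{n-1}$ zeros in $\fm_V$. They form a group isomorphic to $(\bbZ/p)^{n-1}$.
\end{proof}

\begin{thebibliography}{HMSZ14}

\bibitem[CPZ13]{CPZ13} B.~Calm\`es, V.~Petrov, K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 405--448.

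\bibitem[CZZ16]{CZZ1} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{A coproduct structure on the formal affine Demazure algebra}, Math. Z. \textbf{282} (2016), 1191--1218.

\bibitem[CZZ19]{CZZ2} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{Push-pull operators on the formal affine Demazure algebra and its dual}, Manuscripta Math. \textbf{160} (2019), 9--50.

\bibitem[Da19]{Da19} D.~Davis, \emph{The elliptic Grothendieck--Springer resolution}, arXiv:1908.04140.

\bibitem[De73]{D73} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[GLPS24]{GLPS24} N.~Geldhauser, A.~Lavrenov, V.~Petrov, P.~Sechin, \emph{Morava $K$-theory of orthogonal groups and motives of projective quadrics}, Adv. Math. \textbf{446} (2024).

\bibitem[Ha78]{Ha78} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

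\bibitem[Ho73]{H73} M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem[HMSZ14]{HMSZ14} A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage, K.~Zainoulline, \emph{Formal Hecke algebras and algebraic oriented cohomology theories}, Selecta Math. \textbf{20} (2014), 1213--1245.

\bibitem[HKR00]{HKR00} M.~Hopkins, N.~Kuhn, D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem[JMO92]{JMO92} S.~Jackowski, J.~McClure, B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I}, Ann. of Math. \textbf{135} (1992), 183--226.

\bibitem[KK86]{KK86} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

\bibitem[LXZ23]{LXZ23} M.~Lanini, R.~Xiong, K.~Zainoulline, \emph{Structure algebras, Hopf algebroids and oriented cohomology of a group}, preprint, 2023.

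\bibitem[Lo76]{L76} E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[NPSZ18]{NPSZ18} A.~Neshitov, V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{Motivic decompositions of twisted flag varieties and representations of Hecke-type algebras}, Adv. Math. \textbf{340} (2018), 791--818.

\bibitem[PS21]{PS21} V.~Petrov, N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. \textbf{157} (2021), 963--996.

\bibitem[RY01]{RY01} Z.~Reichstein, B.~Youssin, \emph{Splitting fields of $G$-varieties}, Pacific J. Math. \textbf{200} (2001), 207--249.

\bibitem[SS21]{SS21} P.~Sechin, N.~Semenov, \emph{Applications of the Morava $K$-theory to algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021), 945--990.

\bibitem[St75a]{S75a} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

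\bibitem[St75b]{S75b} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[XZZ23]{XZZ23} R.~Xiong, K.~Zainoulline, C.~Zhong, \emph{On the formal Peterson subalgebra and its dual}, preprint, 2023.

\end{thebibliography}

\end{document}
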